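\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Fi}{\mathcal{F}_I}
\newcommand{\Fp}{\mathcal{F}_P}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A COUPLING METHOD OF OVERSET GRIDS FOR\\ SYMMETRIC HYPERBOLIC SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an energy stable discontinuous Galerkin method on overset grids for linear symmetric hyperbolic systems, in any space dimension and of any degree $k$. The grids exchange data through a skew-symmetric pair of terms, so the coupling needs no penalty, multiplier or artificial dissipation, and no intersection of cells is computed. The grids may move, their holes may be cut again during the computation, and their overlap may be as thin as $O(h)$. The mass matrix is block diagonal and the spatial operator has norm $O(h^{-1})$, whatever the relative position of the grids. We prove an energy bound with constant one, conservation up to the quadrature error, and convergence of order $k+1/2$, which is the order known on a single general mesh.
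\end{abstract}

\section{Introduction}
Consider the linear symmetric hyperbolic system
\begin{equation}\label{pde}
\begin{cases}
\partial_tu+\sum_{j=1}^dA_j\partial_ju=f&\text{in }\Omega(t),\\
(D-M)u=0&\text{on }\partial\Omega(t),\\
u(0)=u_0&\text{in }\Omega(0),
\end{cases}
\end{equation}
for $0\le t\le T$, on a bounded Lipschitz domain $\Omega(t)\subset\bR^d$ that may move. The unknown takes values in $\bR^N$ and the matrices $A_j$ are constant and symmetric. We write $A(y)=\sum_jy_jA_j$ and $D=A(n)-\nu I$, where $n$ is the outward normal and $\nu$ the normal speed of the boundary. The matrix field $M$ is bounded and piecewise continuous, with $M+M^T\ge0$. Acoustics, electromagnetism and elastodynamics in homogeneous media have this form. If $f=0$, the energy $\int_{\Omega(t)}|u|^2$ does not increase.

Overset, or Chimera, methods cover a complicated domain by simple grids that overlap and communicate by interpolation \cite{Starius,CH}. They are especially useful for moving bodies, and they have been combined with discontinuous Galerkin (DG) discretizations \cite{Galbraith}. Interpolation, however, does not respect the balance laws of \eqref{pde}. Conservation needs special care \cite{Berger}, and for nondissipative problems growing modes can appear, which are usually suppressed by added dissipation \cite{ABHS}.

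The existing stability theory is essentially one-dimensional. This is the setting of the energy argument of Sharan, Pantano and Bodony \cite{SPB}. Kopriva, Nordstr\"om and Gassner \cite{KNG} showed that in several dimensions the characteristic coupling does not give an energy bound even for the continuous problem, and they recovered a bound with penalties and a weighted energy. Kopriva, Winters and Nordstr\"om \cite{KWN} then found that, without dissipation, DG spectral element approximations of well-posed overset problems can have growing modes. The closest result to ours is that of Glaubitz, Lampert, Winters and Nordstr\"om \cite{GLWN}. Their sub-cell summation-by-parts operators give conservative and energy stable schemes for fixed overset domains in one dimension. Another approach is to remove the overlap by cutting cells \cite{HHL,JKLL,GSM}, which requires the geometry of the intersections and a stabilization of small cells. To our knowledge, it has remained open whether there is a high order, energy stable overset method in several dimensions that works with uncut cells and point values, even for grids at rest.

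Skew-symmetric couplings are known for elliptic problems. Chen, Hu, Ma and Zhang \cite{CHMZ}, following Wieners and Wohlmuth \cite{WW}, join a primal and a mixed discretization of elasticity by the interface form
\begin{equation}\label{source}
\langle\sigma^-n^-,v^+\rangle_\Gamma-\langle\tau^-n^-,u^+\rangle_\Gamma .
\end{equation}
Each side receives data from the other, and the two transfers are negative transposes of each other. The form therefore drops out of the energy for every choice of discrete spaces, with no penalty and no multiplier. Their analysis also allows one of the two regions to have size $O(h)$.

Our coupling of overset grids shares these two features. It acts in a zone of width $O(h)$ through a smooth partition of unity and a smooth interpolant $R$ of the grid functions. Each grid receives data through $R$ and returns the negative transpose to the donor cells. Since the skew-symmetry is algebraic, it survives any quadrature, and each grid can integrate over its own cells. This gives the following results in every dimension, for any fixed number of rigidly moving grids.
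\begin{itemize}
\item The discrete energy obeys the same balance law as the exact one. Cutting the holes again does not increase it, and conservation holds up to the quadrature error (Theorem~\ref{thm:stab}).
\item The mass matrix is block diagonal and uniformly well conditioned, and the spatial operator has norm $O(h^{-1})$. There is no small cell problem (Lemma~\ref{lem:mass}).
\item The error is $O(h^{k+1/2})$ if a dissipative flux is used inside each grid, and $O(h^k)$ with no dissipative flux at all (Theorem~\ref{thm:err}).
\end{itemize}

Several ingredients are known. Partitions of unity were used for elliptic problems on overlapping grids in \cite{HX} and for conservation laws in \cite{HSS}, and the energy of \cite{KNG} has piecewise constant weights. Split forms on moving grids are standard \cite{NN}. The interpolant is a blend in the manner of Shepard \cite{Shepard}, and away from the zone our error analysis is that of Johnson and Pitk\"aranta \cite{JP}. The scope of the results is also limited in three ways. The system is linear with constant coefficients. Time is kept continuous, except in Remark~\ref{rem:rk}. Finally, the full rate requires $O(h^{-\alpha})$ quadrature points per direction in the zone, where $\alpha>0$ is arbitrary. This does not change the order of the total work.

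Section~\ref{sec:not} describes the grids, the quadrature rules and the weights. Section~\ref{sec:method} defines the method and proves stability and convergence. Section~\ref{sec:ex} verifies the assumptions in examples.

\section{Notations and preliminaries}\label{sec:not}
Let $0<h\le1$ and $k\ge0$. We denote by $\bP_k$ the $\bR^N$-valued polynomials in $x$ of total degree at most $k$, and by $B(x,r)$ an open ball. The notation $X\lesssim Y$ means $X\le CY$, where $C$ is independent of $h$, of the quadrature tolerance $\epsilon$ below, and of the relative position of the grids. The domains $\Omega(t)$ lie in a fixed ball.

There are $G$ face-to-face grids of simplicial or cubical cells, which may be curved. Grid $i$ moves rigidly with velocity $b_i(x,t)$. Thus $b_i$ is affine in $x$ and $\Div b_i=0$. We assume that $b_i$ is continuous in time and that $|b_i|+|\nabla b_i|\lesssim1$ on $\Omega(t)$.

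Let $0=t_0<\dots<t_J=T$. On each interval $[t_{l-1},t_l]$ a fixed set $\Th_i$ of cells of grid $i$ is \emph{active}, and $\Omega_i(t)$ is the interior of their union. At the times $t_l$ cells are switched on or off, which models the cutting of holes. Some faces of each grid are marked as \emph{physical}. They lie on $\partial\Omega(t)$ and satisfy $b_i\cdot n=\nu$. The other faces on $\partial\Omega_i$ are \emph{artificial}, and their union is $\Gamma_i$. Let $\Th$ be the disjoint union of the $\Th_i$, let $\Fp$ be the set of its physical faces, and let $\Fi$ be the set of faces shared by two active cells of the same grid.

\begin{assumption}\label{ass:grid}
There is a constant $0<\varrho<1$ with the following properties.
\begin{itemize}
\item[(a)] Each cell $K$ is Lipschitz, has diameter at most $h$, and contains a ball $B(x_K,\varrho h)$. Its faces have measure $O(h^{d-1})$.
\item[(b)] $\Omega_i(t)\subset\Omega(t)$, and each $x\in\Omega(t)$ lies in some $\Omega_i(t)$ with $\dist(x,\Gamma_i(t))\ge\varrho h$.
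\item[(c)] Each $\partial\Omega_i$ consists of $O(h^{1-d})$ faces, $O(h^{1-d})$ cells are switched at each $t_l$, and $J=O(h^{-1})$.
\end{itemize}
\end{assumption}

Condition (b) asks only for an overlap of a fraction of a cell. Wider overlaps are allowed. For a smooth function $g$ on $K$, set $\|g\|_{s,K}=\max_{|\beta|\le s}h^{|\beta|}\|\partial^\beta g\|_{L^\infty(K)}$.

\begin{assumption}\label{ass:quad}
Each cell $K$ and each face $F$ carries a quadrature rule $Q_K$ or $Q_F$ with nonnegative weights, which moves with its grid. Exact integration is an admissible rule. There are a fixed integer $s$ and a number $0\le\epsilon\le1$ such that, for smooth $g$ and $F\subset\partial K$,
\[
\Big|Q_K(g)-\int_Kg\Big|\le\epsilon h^d\|g\|_{s,K},\qquad
\Big|Q_F(g)-\int_Fg\Big|+\Big|Q_F(gn)-\int_Fgn\Big|\le\epsilon h^{d-1}\|g\|_{s,K}.
\]
For all but $O(h^{1-d})$ active cells, the left-hand sides vanish when $g$ is a polynomial of degree at most $2k+1$.
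\end{assumption}

Both assumptions are in force from now on. They imply $Q_K(1)\lesssim h^d$ and $Q_F(1)\lesssim h^{d-1}$.

We next define the weights. Fix a smooth radial function $0\le\xi\le1$ with $\xi(x)=1$ for $|x|\le1$ and $\xi(x)=0$ for $|x|\ge2$. Put $\rho=\varrho h/2$. On each face choose $O(1)$ points, moving with the grid, such that every point of the face is within $\rho/4$ of one of them. Let $Y_i$ collect the points chosen for the artificial faces of grid $i$, and set
\begin{equation}\label{weights}
\psi_i(x)=\begin{cases}\prod_{y\in Y_i}\big(1-\xi(2(x-y)/\rho)\big),&x\in\Omega_i,\\0,&x\in\Omega\setminus\Omega_i,\end{cases}
\qquad\varphi_i=\frac{\psi_i}{\psi_1+\dots+\psi_G}.
\end{equation}
Values on $\partial\Omega$ are taken by continuity. At a given time, the \emph{zone} $\Zh\subset\Th$ consists of the cells that have a face outside $\Fi$, or lie within distance $\rho$ of one of the sets $\Gamma_1,\dots,\Gamma_G$, or lack the polynomial exactness in Assumption~\ref{ass:quad}. The other active cells are called \emph{regular}.

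\begin{lemma}\label{lem:weights}
The zone has $O(h^{1-d})$ cells. On each time interval the weights satisfy:
\begin{itemize}
\item[(i)] $\varphi_i\ge0$ and $\sum_i\varphi_i=1$ in $\Omega$, and $\varphi_i=0$ outside $\Omega_i$ and near $\Gamma_i$;
\item[(ii)] $|\partial^\beta\varphi_i|+h|\partial^\beta\partial_t\varphi_i|\lesssim h^{-|\beta|}$ for each fixed multi-index $\beta$;
\item[(iii)] $\varphi_i\ge1/G$ on $B(x_K,\rho)$ for every $K\in\Th_i$;
\item[(iv)] $\nabla\varphi_i=0$ and $\partial_t\varphi_i=0$ on every regular cell.
\end{itemize}
\end{lemma}
\begin{proof}
By Assumption~\ref{ass:grid}(a), a ball of radius $O(h)$ meets $O(1)$ cells. Together with (c), this bounds the size of $\Zh$. It also shows that only $O(1)$ factors in \eqref{weights} differ from one near any point.

The function $\psi_i$ vanishes within distance $\rho/4$ of $\Gamma_i$, and $\partial\Omega_i\cap\Omega\subset\Gamma_i$. Hence $\psi_i$ is smooth in $\Omega$ and $|\partial^\beta\psi_i|\lesssim h^{-|\beta|}$. It moves with its grid, so $\partial_t\psi_i=-b_i\cdot\nabla\psi_i$. At points of $\Omega_i$ whose distance from $\Gamma_i$ is at least $\rho$, we have $\psi_i=1$. Assumption~\ref{ass:grid}(b) then gives $1\le\sum_i\psi_i\le G$, and (i) and (ii) follow. The ball $B(x_K,\rho)$ has distance at least $\rho$ from $\Gamma_i$, which gives (iii). On a regular cell each $\psi_i$ is identically zero or one, which gives (iv).
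\end{proof}

The discrete space is
\[
V_h(t)=\{v=(v_K)_{K\in\Th}:\ v_K\in\bP_k\},\qquad\|v\|^2=\sum_{K\in\Th}\|v_K\|_{L^2(K)}^2 .
\]
Let $\Pi$ be the cellwise $L^2$ projection onto $V_h(t)$. Each $v_K$ is regarded as a polynomial on all of $\bR^d$. Define the interpolant
\begin{equation}\label{R}
Rv=\sum_{K\in\Th}\chi_Kv_K,\qquad\chi_K(x)=\frac{\xi((x-x_K)/h)}{\sum_{K'\in\Th}\xi((x-x_{K'})/h)} .
\end{equation}
The denominator is at least one on $\Omega$ and is bounded above. Hence the $\chi_K$ form a partition of unity with $|\partial^\beta\chi_K|\lesssim h^{-|\beta|}$ and $\chi_K\gtrsim1$ on $K$. With
\[
|v|_K=\max\big\{\|v_{K'}\|_{L^\infty(B(x_K,h))}:\ K'\in\Th,\ |x_{K'}-x_K|\le3h\big\},
\]
the equivalence of norms on $\bP_k$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{local}
\|v_K\|_{s+1,K}+\|Rv\|_{s,K}\lesssim|v|_K,\qquad
\sum_{K\in\Th}h^d|v|_K^2\lesssim\|v\|^2,\qquad
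\sum_{K\in\Zh}h^d|v|_K\lesssim h^{1/2}\|v\|.
\end{equation}
The last inequality expresses that the zone has volume $O(h)$.

\section{A coupling finite element method on overset grids}\label{sec:method}
We first write \eqref{pde} in a form in which the coupling is skew-symmetric. We then discretize this form and analyze the resulting method.

\subsection{Weak formulation}
On grid $i$, define
\[
\dot w=\partial_tw+b_i\cdot\nabla w,\qquad L_i=\sum_j(A_j-b_{i,j}I)\partial_j,\qquad\Phi_i=\partial_t\varphi_i\,I+A(\nabla\varphi_i).
\]
The differential equation becomes $\dot u+L_iu=f$. The matrices $\Phi_i$ are symmetric, and Lemma~\ref{lem:weights}(i) gives
\begin{equation}\label{sumPhi}
\Phi_1+\dots+\Phi_G=0\quad\text{in }\Omega,\qquad\Phi_i=0\quad\text{outside }\Omega_i .
\end{equation}
The index $i$ is omitted when the cell determines it. Since $\Div b=0$, the product rule yields
\begin{equation}\label{product}
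\tfrac12\dot\varphi\,w\cdot v+\tfrac12\varphi(Lw\cdot v-w\cdot Lv)=\varphi Lw\cdot v+\tfrac12\Phi w\cdot v-\tfrac12\Div g,
\quad g_j=\varphi(A_j-b_jI)w\cdot v .
\end{equation}

Let $v\mapsto\hat v$ be a linear map that turns functions $v_i$ on $\Omega_i$ into one function on $\Omega$, and that returns $u$ when each $v_i$ is the restriction of $u$. An example is $\hat v=\sum_i\varphi_iv_i$. On a time interval, the weak formulation seeks Lipschitz functions $u_i$ such that, for all Lipschitz $v_i$,
\begin{multline}\label{weak}
\sum_i\int_{\Omega_i}\Big(\varphi_i\dot u_i\cdot v_i+\tfrac12\dot\varphi_iu_i\cdot v_i+\tfrac12\varphi_i(L_iu_i\cdot v_i-u_i\cdot L_iv_i)\Big)
+\frac12\sum_i\int_{\partial\Omega_i}\varphi_iMu_i\cdot v_i\\
+\frac12\sum_i\int_{\Omega_i}(\Phi_iu_i\cdot\hat v-\Phi_i\hat u\cdot v_i)=\sum_i\int_{\Omega_i}\varphi_if\cdot v_i .
\end{multline}

\begin{lemma}
The restrictions of a Lipschitz solution $u$ of \eqref{pde} satisfy \eqref{weak}. Any solution of \eqref{weak} with the same initial values satisfies $u_i=u$ wherever $\varphi_i>0$.
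\end{lemma}
\begin{proof}
Take $u_i=\hat u=u$. By \eqref{product} and the divergence theorem, the first line of \eqref{weak} equals
\[
\sum_i\int_{\Omega_i}\big(\varphi_if+\tfrac12\Phi_iu\big)\cdot v_i+\frac12\sum_i\int_{\partial\Omega_i}\varphi_i(M-D)u\cdot v_i .
\]
The boundary integrals vanish. By \eqref{sumPhi}, the coupling term equals $-\frac12\sum_i\int_{\Omega_i}\Phi_iu\cdot v_i$, which proves the first claim. For the difference $w$ of two solutions, the choice $v=w$ removes all skew-symmetric terms and gives $\frac{d}{dt}\sum_i\int_{\Omega_i}\varphi_i|w_i|^2\le0$.
\end{proof}

\begin{remark}
Formulation \eqref{weak} is formally related to the coupling of \cite{CHMZ}. Consider elastodynamics with velocity $u$ and stress $\sigma$, test functions $(v,\tau)$, and two subdomains $\Omega^\pm$ at rest. Formally let the weights be their characteristic functions, and let the hat take the velocity from $\Omega^+$ and the stress from $\Omega^-$. Integrate by parts so that the derivatives act on velocities in $\Omega^+$ and on stresses in $\Omega^-$. The interface terms that remain are exactly \eqref{source}. This remark is not used in the proofs.
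\end{remark}

\subsection{The coupling finite element method}
We now take $\hat v=Rv$ and replace each integral by the rule of its own grid.

\subsubsection{Discrete formulation}
For a face $F\subset\partial K$, let $D_K=A(n_K)-(b\cdot n_K)I$, where $n_K$ points out of $K$. Thus $D_K=D$ on physical faces. If $F\in\Fi$, let $K'$ be the other cell containing $F$, and let $[v]$ be the jump across $F$ in a fixed orientation. For a fixed $\lambda\ge0$, define
\begin{align*}
m(w,v)&=\sum_{K\in\Th}Q_K(\varphi\,w\cdot v),\qquad m'(w,v)=\sum_{K\in\Th}Q_K(\dot\varphi\,w\cdot v),\\
a(w,v)&=\frac12\sum_{K\in\Th}Q_K\big(\varphi(Lw\cdot v-w\cdot Lv)\big)+\frac12\sum_{K\in\Th}\ \sum_{F\in\Fi,\,F\subset\partial K}Q_F(\varphi D_Kw_{K'}\cdot v_K),\\
c(w,v)&=\frac12\sum_{K\in\Th}Q_K(\Phi w\cdot Rv-\Phi Rw\cdot v),\\
S(w,v)&=\frac12\sum_{F\in\Fp}Q_F(\varphi Mw\cdot v)+\frac\lambda2\sum_{F\in\Fi}Q_F(\varphi[w]\cdot[v]).
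\end{align*}
Set $\tn{v}^2=m(v,v)$ and
\[
\mathbb B(w,v)=m(\dot w,v)+\tfrac12m'(w,v)+a(w,v)+c(w,v).
\]
Rigid motions preserve $\bP_k$, so $\dot w(t)\in V_h(t)$ when $w(t)\in V_h(t)$. The method seeks $u_h(t)\in V_h(t)$ such that, on each time interval,
\begin{equation}\label{scheme}
\mathbb B(u_h,v)+S(u_h,v)=m(\Pi f,v)\qquad\text{for all }v\in V_h(t),
\end{equation}
with $u_h(0)=\Pi u_0$ and $u_h(t_l+)=E_lu_h(t_l-)$. The transfer operator $E_l$ is defined below.

Away from the zone, \eqref{scheme} is the usual DG method, with the central flux if $\lambda=0$ and a Lax--Friedrichs flux if $\lambda>0$. The parameter $\lambda$ acts only inside each grid. The other grids enter an integral only through the values of $\varphi$, $\Phi$ and $R$ at the quadrature points.

To define $E_l$, mark objects just before and just after $t_l$ by $-$ and $+$. Let $\Ah$ be the set of cells $a\in\Th^+$ for which $x_a$ is within distance $3h$ of a switched cell. It has $O(h^{1-d})$ elements. Write $\chi_a=\chi_a^+$ and $\zeta=\sum_{a\in\Ah}\chi_a$. Then $\zeta=1$ within distance $h$ of the switched cells, and the weights \eqref{weights} change nowhere else. Hence
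\begin{equation}\label{zeta}
0\le\zeta\le1,\qquad\zeta=1\text{ on switched cells},\qquad(1-\zeta)\varphi_i^+=(1-\zeta)\varphi_i^- .
\end{equation}
For $a\in\Ah$, put
\[
\langle w,v\rangle_a^\pm=\sum_{K\in\Th^\pm}Q_K(\chi_a\varphi^\pm w\cdot v).
\]
Let $\kappa_a$ be the largest number in $[0,1]$ with $\kappa_a^2\langle p,p\rangle_a^+\le\langle p,p\rangle_a^-$ for all $p\in\bP_k$. Given $v\in V_h^-$, define $v_a^*\in\bP_k$ and then $E_lv\in V_h^+$ by
\begin{equation}\label{transfer}
\begin{aligned}
\langle v_a^*,p\rangle_a^-&=\langle v,p\rangle_a^-&&\text{for all }p\in\bP_k,\\
m^+(E_lv,w)&=m^+(z,w)&&\text{for all }w\in V_h^+,\quad\text{where }z=(1-\zeta)v+\sum_{a\in\Ah}\kappa_a\chi_av_a^* .
\end{aligned}
\end{equation}
By \eqref{zeta}, no value of $v$ is needed on the new cells. All the linear systems in \eqref{transfer} have size $\dim\bP_k$.

\subsubsection{Well-posedness and stability}
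The first lemma shows that the position of the grids does not affect the conditioning.

\begin{lemma}\label{lem:mass}
There is $\epsilon_0>0$, independent of $h$, such that for $\epsilon\le\epsilon_0$ and $w,v\in V_h$,
\begin{gather}
\|v\|\lesssim\tn{v}\lesssim\|v\|,\label{equiv}\\
|m'(w,v)|+|a(w,v)|+|c(w,v)|+|S(w,v)|\lesssim h^{-1}\tn{w}\,\tn{v}.\label{cfl}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:weights}(iii), $\int_K\varphi|v|^2$ is bounded above and below by multiples of $h^d\|v\|_{L^\infty(K)}^2$. By Lemma~\ref{lem:weights}(ii), the quadrature error for this integral is $O(\epsilon h^d\|v\|^2_{L^\infty(K)})$. This proves \eqref{equiv} for small $\epsilon_0$. The contribution of a cell or of one of its faces to any form in \eqref{cfl} is $O(h^{d-1}|w|_K|v|_K)$. Summation with \eqref{local} proves \eqref{cfl}.
\end{proof}

The next lemma gives the properties of the transfer operator. The norm $\|u\|_{k+1,\infty}$ is that of $W^{k+1,\infty}(\bR^d\times(0,T))$, and a constant vector $e\in\bR^N$ is identified with an element of $V_h$.

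\begin{lemma}\label{lem:transfer}
After decreasing $\epsilon_0$, the linear operator $E_l$ is well defined for $\epsilon\le\epsilon_0$. For $v\in V_h^-$, $e\in\bR^N$ and $u\in W^{k+1,\infty}(\bR^d\times(0,T))$, it satisfies
\begin{align}
\tn{E_lv}_+&\le\tn{v}_-,\label{contr}\\
|m^+(E_lv,e)-m^-(v,e)|&\lesssim\epsilon h^{1/2}|e|\,\tn{v}_-,\label{tcons}\\
\tn{E_l\Pi^-u(t_l)-\Pi^+u(t_l)}_+&\lesssim h^{1/2}(h^{k+1}+\epsilon)\|u\|_{k+1,\infty}.\label{tacc}
\end{align}
\end{lemma}
\begin{proof}
Write $|p|_a=\|p\|_{L^\infty(B(x_a,3h))}$ for $p\in\bP_k$. The weights $\varphi_i^\pm$ sum to one, so Assumption~\ref{ass:quad} gives
\begin{equation}\label{gram}
\Big|\langle p,p'\rangle_a^\pm-\int_\Omega\chi_a\,p\cdot p'\Big|\lesssim\epsilon h^d|p|_a|p'|_a\qquad\text{for }p,p'\in\bP_k.
\end{equation}
Since $\chi_a\gtrsim1$ on the cell $a$, both $\langle p,p\rangle_a^\pm$ are equivalent to $h^d|p|_a^2$ for small $\epsilon_0$. Thus $v_a^*$ is well defined, and $0\le1-\kappa_a\lesssim\epsilon$.

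The functions $1-\zeta$ and $\chi_a$, $a\in\Ah$, are nonnegative and sum to one. The two maps in \eqref{transfer} are orthogonal projections. Convexity, the choice of $\kappa_a$ and \eqref{zeta} therefore give
\begin{align*}
\tn{E_lv}_+^2\le m^+(z,z)&\le\sum_{K\in\Th^+}Q_K\big((1-\zeta)\varphi^+|v|^2\big)+\sum_{a\in\Ah}\kappa_a^2\langle v_a^*,v_a^*\rangle_a^+\\
&\le\sum_{K\in\Th^-}Q_K\big((1-\zeta)\varphi^-|v|^2\big)+\sum_{a\in\Ah}\langle v,v\rangle_a^-=\tn{v}_-^2 .
\end{align*}
This is \eqref{contr}. Testing both equations in \eqref{transfer} with $e$ gives
\[
m^+(E_lv,e)-m^-(v,e)=\sum_{a\in\Ah}\big(\kappa_a\langle v_a^*,e\rangle_a^+-\langle v_a^*,e\rangle_a^-\big).
\]
By \eqref{gram}, each term is $O(\epsilon h^d|v_a^*|_a|e|)$. Since $\sum_ah^d|v_a^*|_a^2\lesssim\tn{v}_-^2$ and $\Ah$ has $O(h^{1-d})$ elements, \eqref{tcons} follows.

Finally, let $\|u\|_{k+1,\infty}=1$ and $v=\Pi^-u(t_l)$. Let $p_a$ be the spatial Taylor polynomial of degree $k$ of $u(t_l)$ at $x_a$. On the cells meeting the support of $\chi_a$, we have $v-p_a=O(h^{k+1})$. The first projection in \eqref{transfer} reproduces $p_a$, so $|v_a^*-p_a|_a\lesssim h^{k+1}$. Consequently $z-\Pi^+u(t_l)=O(h^{k+1}+\epsilon)$ on the $O(h^{1-d})$ cells meeting the support of $\zeta$. On the other cells this difference vanishes. As $E_lv$ is the $m^+$-orthogonal projection of $z$, this proves \eqref{tacc}.
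\end{proof}

Conservation and accuracy both rest on the following identity. It shows that the quadrature error enters only through the zone.

\begin{lemma}\label{lem:green}
Let $w(t)\in V_h(t)$ be absolutely continuous in time, and let $v\in V_h(t)$. Then
\begin{equation}\label{green}
\begin{aligned}
\mathbb B(w,v)={}&\sum_{K\in\Th}\Big(Q_K\big(\varphi(\dot w+Lw)\cdot v\big)-\frac12\sum_{F\in\Fi,\,F\subset\partial K}Q_F\big(\varphi D_K(w_K-w_{K'})\cdot v_K\big)\Big)\\
&-\frac12\sum_{F\in\Fp}Q_F(\varphi Dw\cdot v)+\frac12\sum_{K\in\Zh}Q_K\big(\Phi(w-Rw)\cdot(v+Rv)\big)+\delta(w,v),
\end{aligned}
\end{equation}
where
\begin{equation}\label{delta}
|\delta(w,v)|\lesssim\epsilon h^{-1/2}\max_{K\in\Th}|w|_K\,\|v\| .
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{product} at the quadrature points of each cell $K$, and set
\[
\delta_K=\frac12\sum_{F\subset\partial K}Q_F(g\cdot n_K)-\frac12Q_K(\Div g),\qquad g\cdot n_K=\varphi D_Kw_K\cdot v_K .
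\]
Then $-\frac12Q_K(\Div g)=\delta_K-\frac12\sum_{F\subset\partial K}Q_F(\varphi D_Kw_K\cdot v_K)$. The terms on artificial faces vanish because $\varphi=0$ there. The other face terms, combined with those in $a(w,v)$, are the face terms of \eqref{green}.

The term $\frac12\Phi w\cdot v$ from \eqref{product} combines with $c(w,v)$ through
\[
\Phi w\cdot v+\Phi w\cdot Rv-\Phi Rw\cdot v=\Phi(w-Rw)\cdot(v+Rv)+\Phi Rw\cdot Rv .
\]
By \eqref{sumPhi}, $\sum_{K\in\Th}\int_K\Phi Rw\cdot Rv=0$. Since $\Phi=0$ on regular cells, \eqref{green} holds with
\[
\delta(w,v)=\sum_{K\in\Th}\delta_K+\frac12\sum_{K\in\Zh}\Big(Q_K(\Phi Rw\cdot Rv)-\int_K\Phi Rw\cdot Rv\Big).
\]
On a regular cell, $g$ is a polynomial of degree at most $2k+1$, so $\delta_K=0$ by the divergence theorem. On a cell of the zone, Lemma~\ref{lem:weights}(ii) and \eqref{local} give
\[
h^{-1}\|g\|_{s,K}+\|\Div g\|_{s,K}+\|\Phi Rw\cdot Rv\|_{s,K}\lesssim h^{-1}|w|_K|v|_K .
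\]
By the divergence theorem and Assumption~\ref{ass:quad}, this cell contributes $O(\epsilon h^{d-1}|w|_K|v|_K)$ to $\delta(w,v)$. The last inequality in \eqref{local} completes the proof.
\end{proof}

\begin{theorem}\label{thm:stab}
Let $\epsilon\le\epsilon_0$ and $\lambda\ge0$. Let $u_0\in L^2(\Omega(0))$, and let $t\mapsto\|f(t)\|_{L^2(\Omega(t))}$ be integrable. Then \eqref{scheme} has a unique solution. On each time interval it satisfies
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\tn{u_h}^2+S(u_h,u_h)=m(\Pi f,u_h),\qquad S(u_h,u_h)\ge0,
\end{equation}
and for all $0\le t\le T$,
\begin{equation}\label{bound}
\tn{u_h(t)}\le\tn{u_h(0)}+\int_0^t\tn{\Pi f}\,dt' .
\end{equation}
In particular, if $f=0$, $\lambda=0$ and $M^T=-M$, the energy is constant on each time interval. Moreover, for every $e\in\bR^N$,
\begin{multline}\label{cons}
\bigg|m(u_h(t),e)-m(u_h(0),e)+\int_0^t\Big(\frac12\sum_{F\in\Fp}Q_F\big(\varphi(D+M)u_h\cdot e\big)-m(\Pi f,e)\Big)dt'\bigg|\\
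\lesssim\epsilon h^{-1/2}|e|\sup_{t'\le t}\tn{u_h(t')}.
\end{multline}
\end{theorem}
\begin{proof}
In a basis that moves with the grids, \eqref{scheme} is a linear system of ordinary differential equations. Its mass matrix is invertible by \eqref{equiv}, so the solution exists and is unique. The quadrature points move with the grids and the weights of the rules are constant. Hence
\[
\frac{d}{dt}m(w,v)=m(\dot w,v)+m(w,\dot v)+m'(w,v).
\]
The forms $a$ and $c$ are skew-symmetric, because $\Phi$ and $D_K$ are symmetric and $D_{K'}=-D_K$. Therefore
\begin{equation}\label{Bvv}
\mathbb B(v,v)=\frac12\frac{d}{dt}\tn{v}^2 .
\end{equation}
The choice $v=u_h$ proves \eqref{energy}. Integration in time and \eqref{contr} prove \eqref{bound}.

Next take $v=e$. Skew-symmetry gives $\mathbb B(u_h,e)+\mathbb B(e,u_h)=\frac{d}{dt}m(u_h,e)$. Since $Re=e$, Lemma~\ref{lem:green} reduces to
\[
\mathbb B(e,u_h)=-\frac12\sum_{F\in\Fp}Q_F(\varphi Du_h\cdot e)+\delta(e,u_h).
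\]
Inserting these two identities in \eqref{scheme} yields
\[
\frac{d}{dt}m(u_h,e)+\frac12\sum_{F\in\Fp}Q_F\big(\varphi(D+M)u_h\cdot e\big)=m(\Pi f,e)+\delta(e,u_h).
\]
Integrate in time, use \eqref{delta}, and apply \eqref{tcons} at the $O(h^{-1})$ switching times. This gives \eqref{cons}.
\end{proof}

\begin{remark}
The accuracy of the quadrature plays no role in \eqref{energy} and \eqref{bound}. They hold for all rules with nonnegative weights for which the mass matrices are invertible. In \eqref{cons}, the expression $\frac12(D+M)u_h$ is the numerical boundary flux, and it equals $Du$ for the exact solution. Conservation is exact when $\epsilon=0$.
\end{remark}

\begin{remark}\label{rem:rk}
For grids at rest and $f=0$, \eqref{scheme} reads $u_h'=\mathcal L_hu_h$, with $m(\mathcal L_hv,v)\le0$ and $\tn{\mathcal L_h}\lesssim h^{-1}$. Tadmor \cite{Tadmor} proved that $\sum_{j=0}^3(\Delta t\,\mathcal L)^j/j!$ is a contraction whenever $\mathcal L$ is seminegative in an inner product and $\Delta t\|\mathcal L\|\le1$ in the induced norm. Hence the explicit three-stage, third order Runge--Kutta method does not increase the energy if $\Delta t\le Ch$, with $C$ independent of the position of the grids.
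\end{remark}

\subsubsection{Error estimate}
The coupling terms have size $h^{-1}$ and supply no dissipation. They still preserve the order $k+1/2$, because they act on a set of volume $O(h)$. Set $|v|_*^2=\sum_{F\in\Fi}Q_F(\varphi|[v]|^2)$.

\begin{lemma}\label{lem:res}
Let the solution of \eqref{pde} be the restriction of a function $u\in W^{k+1,\infty}(\bR^d\times(0,T))$. For almost every $t$ and all $v\in V_h(t)$, the residual
\[
r(v)=\mathbb B(\Pi u,v)+S(\Pi u,v)-m(\Pi f,v)
\]
satisfies
\begin{equation}\label{res}
|r(v)|\lesssim\Big((h^{k+1/2}+\epsilon h^{-1/2})\|v\|+h^{k+1/2}|v|_*\Big)\|u\|_{k+1,\infty}.
\end{equation}
\end{lemma}
\begin{proof}
Assume $\|u\|_{k+1,\infty}=1$, and put $w=\Pi u$ and $\eta_K=w_K-u$. Comparison with a Taylor polynomial gives
\begin{equation}\label{approx}
|\eta_K|+h|\nabla\eta_K|\lesssim h^{k+1}\ \text{ on }B(x_K,2h),\qquad|Lu-\Pi Lu|\lesssim h^k\ \text{ on }K.
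\end{equation}
In particular, $|w-Rw|\lesssim h^{k+1}$ on each cell, and $|w|_K\lesssim1$. Rigid motions preserve volume and $\bP_k$, so $\dot w=\Pi\dot u$. The equation $\dot u+Lu=f$ then gives
\begin{equation}\label{vol}
\dot w+Lw-\Pi f=Lw-\Pi Lu=L\eta+(Lu-\Pi Lu).
\end{equation}
Expand $\mathbb B(w,v)$ by \eqref{green}. The term $\delta(w,v)$ is $O(\epsilon h^{-1/2}\|v\|)$. The remaining terms of $r(v)$ fall into three groups.

\emph{Cells of the zone.} Let $K\in\Zh$. By \eqref{approx} and \eqref{vol}, its volume term is $O(h^{k+d}|v|_K)$. The same bound holds for its faces in $\Fi$, since $w_K-w_{K'}=\eta_K-\eta_{K'}$. On a physical face, the terms from \eqref{green} and from $S$ add up to
\[
\tfrac12Q_F\big(\varphi(M-D)w\cdot v\big)=\tfrac12Q_F\big(\varphi(M-D)\eta\cdot v\big)=O(h^{k+d}|v|_K).
\]
The coupling term obeys the same bound, because $|\Phi|\lesssim h^{-1}$. By \eqref{local}, the sum over $\Zh$ is $O(h^{k+1/2}\|v\|)$.

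\emph{Regular cells.} On a regular cell $K$, the weight $\varphi$ is constant and the rules integrate the terms of \eqref{green} exactly. Both $v$ and $Lv$ belong to $\bP_k$. By \eqref{vol} and integration by parts,
\[
\int_K(\dot w+Lw-\Pi f)\cdot v=\int_KL\eta\cdot v=\int_{\partial K}D_K\eta_K\cdot v_K .
\]
Together with its face terms, the cell therefore contributes
\[
\frac12\int_{\partial K}\varphi D_K(\eta_K+\eta_{K'})\cdot v_K .
\]
If $K'\in\Zh$, the integral over the common face is $O(h^{k+d}|v|_{K'})$, and such faces give $O(h^{k+1/2}\|v\|)$ in total. If $K'$ is regular, the two contributions to the common face $F$ add up to
\[
\frac12\int_F\varphi D_K(\eta_K+\eta_{K'})\cdot(v_K-v_{K'}).
\]
On such a face $\int_F\varphi|[v]|^2=Q_F(\varphi|[v]|^2)$. All faces together have measure $O(h^{-1})$, so these terms sum to $O(h^{k+1/2}|v|_*)$.

\emph{Jumps.} The last term is $\frac\lambda2\sum_{F\in\Fi}Q_F(\varphi[\eta]\cdot[v])$. It is $O(h^{k+1/2}|v|_*)$ by \eqref{approx} and the Cauchy--Schwarz inequality.
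\end{proof}

\begin{theorem}\label{thm:err}
Let $\epsilon\le\epsilon_0$, let $u$ be as in Lemma~\ref{lem:res}, and let $u_{h,i}$ be the solution of \eqref{scheme} on grid $i$. If $\lambda>0$, then
\begin{equation}\label{err}
\sup_{0\le t\le T}\ \sum_{i=1}^G\|u(t)-u_{h,i}(t)\|_{L^2(\Omega_i(t))}\lesssim\big(h^{k+1/2}+\epsilon h^{-1/2}\big)\|u\|_{k+1,\infty}.
\end{equation}
If $\lambda=0$, the estimate holds with $h^k$ in place of $h^{k+1/2}$. In particular, the orders $k+1/2$ and $k$ are attained when $\epsilon\lesssim h^{k+1}$.
\end{theorem}
\begin{proof}
Assume $\|u\|_{k+1,\infty}=1$ and put $\theta=\Pi u-u_h$. Then $\theta(0)=0$, and $\mathbb B(\theta,v)+S(\theta,v)=r(v)$ on each time interval. By \eqref{Bvv},
\[
\frac12\frac{d}{dt}\tn{\theta}^2+\frac\lambda2|\theta|_*^2\le r(\theta).
\]
If $\lambda>0$, then \eqref{res}, \eqref{equiv} and Young's inequality give
\[
\frac{d}{dt}\tn{\theta}^2\le2\alpha_h\tn{\theta}+\beta_h^2,\qquad\alpha_h=C(h^{k+1/2}+\epsilon h^{-1/2}),\quad\beta_h=Ch^{k+1/2}.
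\]
At a switching time,
\[
\theta(t_l+)=E_l\theta(t_l-)+\big(\Pi^+u(t_l)-E_l\Pi^-u(t_l)\big).
\]
By \eqref{contr} and \eqref{tacc}, $\tn{\theta}$ increases there by at most $\gamma_h=Ch^{1/2}(h^{k+1}+\epsilon)$.

Consider $y(t)=(\tn{\theta(t)}^2+\beta_h^2(T-t))^{1/2}$. It satisfies $y'\le\alpha_h$ inside the intervals and increases by at most $\gamma_h$ at each $t_l$. Since $J\lesssim h^{-1}$,
\[
\tn{\theta(t)}\le\beta_h\sqrt T+\alpha_hT+J\gamma_h\lesssim h^{k+1/2}+\epsilon h^{-1/2}.
\]
Estimate \eqref{err} follows from \eqref{equiv} and \eqref{approx}.

If $\lambda=0$, use $|\theta|_*\lesssim h^{-1/2}\|\theta\|$ in \eqref{res}. The same argument then applies with $\alpha_h=C(h^k+\epsilon h^{-1/2})$.
\end{proof}

\begin{remark}
The order $k+1/2$ is the one known for the upwind DG method on a single general mesh \cite{JP}, where it cannot be improved in general \cite{Peterson}. Estimate \eqref{err} is unweighted. It controls the solution on the whole of each active grid, including the cells next to its artificial boundary.
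\end{remark}

\section{Examples}\label{sec:ex}
This section shows that standard choices satisfy the two assumptions. The examples are analytical, and no numerical experiments are reported.

\subsection{Gauss rules in the zone}
Parametrize each cell and each face over a unit cube, using collapsed coordinates for simplices. Suppose that the derivatives of these maps of orders $1$ to $s$ are $O(h)$. Suppose also that the volume elements are $O(h^d)$ in $C^s$, and that the scalar and vector surface elements are $O(h^{d-1})$ in $C^s$. Finally, let all but $O(h^{1-d})$ active cells be straight simplices or multilinear cells with flat faces. This allows curved cells along the physical boundary.

\begin{proposition}\label{prop:gauss}
There is $q_0=q_0(k,d)$ such that the mapped tensor Gauss rules with $q\ge q_0$ points per direction satisfy the bounds of Assumption~\ref{ass:quad} with $\epsilon\lesssim q^{-s}$, and have the required polynomial exactness.
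\end{proposition}
\begin{proof}
On the unit cube, the rule has positive weights of sum one and is exact for degree $2q-1$ in each variable. Its error is therefore at most twice the error of best uniform approximation by such polynomials. By Jackson's theorem, this is at most $Cq^{-s}$ times the $C^s$ norm of the integrand. After the change of variables, this norm is $O(h^d\|g\|_{s,K})$ for a cell and $O(h^{d-1}\|g\|_{s,K})$ for a face. On straight simplices and multilinear cells with flat faces, the maps and the volume and surface elements are polynomials of bounded degree. This gives exactness for $q\ge q_0$.
\end{proof}

Given $\alpha>0$, take $s\ge(k+1)/\alpha$ and $q=\max\{q_0,\lceil h^{-\alpha}\rceil\}$. Then $\epsilon\lesssim h^{k+1}$, so Theorems~\ref{thm:stab} and~\ref{thm:err} apply with the full rate for small $h$. The fine rule is needed only in the zone and, at switching times, on the cells meeting the support of $\zeta$. Elsewhere the integrands are polynomials, and $q_0$ points give the same values. For $\alpha\le1/d$, one evaluation of \eqref{scheme} uses $O(h^{1-d}q^d+h^{-d})=O(h^{-d})$ points, as on a single grid. For grids at rest the fine rule is used only once, to assemble local matrices.

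\subsection{A body moving through a Cartesian grid}
Let $\Omega(t)$ be a box with a rigid Lipschitz body removed. The body stays at a fixed positive distance from the walls, and its points move with speed at most $V$. Grid~1 is a Cartesian grid of the box with cells of diameter $h$. Grid~2 is attached to the body and consists of a few layers of shape regular cells. It covers all points within distance $4h$ of the body, and its outer faces are artificial.

Take time intervals of length at most $h/(2V)$, with $J=O(h^{-1})$. On $[t_{l-1},t_l]$, declare a Cartesian cell active if its distance from the body at time $t_{l-1}$ is at least $h$. The body moves by at most $h/2$ during the interval. Hence active cells stay in $\Omega(t)$, and inactive cells, and with them $\Gamma_1$, stay within distance $5h/2$ of the body.

A point of $\Omega(t)$ at distance at least $3h$ from the body thus lies in $\Omega_1$, at distance at least $h/2$ from $\Gamma_1$. Every other point lies in $\Omega_2$, at distance at least $h$ from $\Gamma_2$. The switched cells and the artificial faces lie within distance $O(h)$ of the surface of the body, so their number is $O(h^{1-d})$. Assumption~\ref{ass:grid} therefore holds.

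With the rules of Proposition~\ref{prop:gauss} and $\lambda>0$, the method satisfies the energy bound \eqref{bound} and converges with order $k+1/2$. This holds although the body grid and the overlap have width $O(h)$ and the hole is cut $O(h^{-1})$ times.

\begin{thebibliography}{99}\small
\bibitem{ABHS} D. Appel\"o, J. W. Banks, W. D. Henshaw, and D. W. Schwendeman, \emph{Numerical methods for solid mechanics on overlapping grids: linear elasticity}, J. Comput. Phys., 231 (2012), pp. 6012--6050.
\bibitem{Berger} M. J. Berger, \emph{On conservation at grid interfaces}, SIAM J. Numer. Anal., 24 (1987), pp. 967--984.
\bibitem{CHMZ} W. Chen, J. Hu, L. Ma, and M. Zhang, \emph{A coupling method of mixed and Lagrange finite elements for linear elasticity problem}, arXiv:2604.17908, 2026.
\bibitem{CH} G. Chesshire and W. D. Henshaw, \emph{Composite overlapping meshes for the solution of partial differential equations}, J. Comput. Phys., 90 (1990), pp. 1--64.
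\bibitem{Galbraith} M. C. Galbraith, J. A. Benek, P. D. Orkwis, and M. G. Turner, \emph{A discontinuous Galerkin Chimera scheme}, Comput. Fluids, 98 (2014), pp. 27--53.
\bibitem{GLWN} J. Glaubitz, J. Lampert, A. R. Winters, and J. Nordstr\"om, \emph{Towards provable energy-stable overset grid methods using sub-cell summation-by-parts operators}, arXiv preprint, 2025.
\bibitem{GSM} C. G\"urkan, S. Sticko, and A. Massing, \emph{Stabilized cut discontinuous Galerkin methods for advection-reaction problems}, SIAM J. Sci. Comput., 42 (2020), pp. A2620--A2654.
\bibitem{HHL} A. Hansbo, P. Hansbo, and M. G. Larson, \emph{A finite element method on composite grids based on Nitsche's method}, M2AN Math. Model. Numer. Anal., 37 (2003), pp. 495--514.
\bibitem{HSS} D. Hietel, K. Steiner, and J. Struckmeier, \emph{A finite-volume particle method for compressible flows}, Math. Models Methods Appl. Sci., 10 (2000), pp. 1363--1382.
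\bibitem{HX} Y. Huang and J. Xu, \emph{A conforming finite element method for overlapping and nonmatching grids}, Math. Comp., 72 (2003), pp. 1057--1066.
\bibitem{JKLL} A. Johansson, B. Kehlet, M. G. Larson, and A. Logg, \emph{Multimesh finite element methods: solving PDEs on multiple intersecting meshes}, Comput. Methods Appl. Mech. Engrg., 343 (2019), pp. 672--689.
\bibitem{JP} C. Johnson and J. Pitk\"aranta, \emph{An analysis of the discontinuous Galerkin method for a scalar hyperbolic equation}, Math. Comp., 46 (1986), pp. 1--26.
\bibitem{KNG} D. A. Kopriva, J. Nordstr\"om, and G. J. Gassner, \emph{On the theoretical foundation of overset grid methods for hyperbolic problems: well-posedness and conservation}, J. Comput. Phys., 448 (2022), 110732.
\bibitem{KWN} D. A. Kopriva, A. R. Winters, and J. Nordstr\"om, \emph{Energy bounds for discontinuous Galerkin spectral element approximations of well-posed overset grid problems for hyperbolic systems}, J. Comput. Phys., 520 (2025), 113508.
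\bibitem{NN} S. Nikkar and J. Nordstr\"om, \emph{Fully discrete energy stable high order finite difference methods for hyperbolic problems in deforming domains}, J. Comput. Phys., 291 (2015), pp. 82--98.
\bibitem{Peterson} T. E. Peterson, \emph{A note on the convergence of the discontinuous Galerkin method for a scalar hyperbolic equation}, SIAM J. Numer. Anal., 28 (1991), pp. 133--140.
\bibitem{SPB} N. Sharan, C. Pantano, and D. J. Bodony, \emph{Time-stable overset grid method for hyperbolic problems using summation-by-parts operators}, J. Comput. Phys., 361 (2018), pp. 199--230.
\bibitem{Shepard} D. Shepard, \emph{A two-dimensional interpolation function for irregularly-spaced data}, in Proc. 23rd ACM National Conference, 1968, pp. 517--524.
\bibitem{Starius} G. Starius, \emph{On composite mesh difference methods for hyperbolic differential equations}, Numer. Math., 35 (1980), pp. 241--255.
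\bibitem{Tadmor} E. Tadmor, \emph{From semidiscrete to fully discrete: stability of Runge--Kutta schemes by the energy method. II}, in Collected Lectures on the Preservation of Stability under Discretization, SIAM, Philadelphia, 2002, pp. 25--49.
\bibitem{WW} C. Wieners and B. I. Wohlmuth, \emph{The coupling of mixed and conforming finite element discretizations}, in Domain Decomposition Methods 10, Contemp. Math. 218, AMS, Providence, 1998, pp. 547--554.
\end{thebibliography}
\end{document}
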